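# Counting Perfect Absorbers in Complex Scattering Systems with or without Time-Reversal Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** A complex enclosure can be made into a coherent perfect absorber by tuning the frequency and one local attenuator. Experiments show that this works with or without time-reversal symmetry, but do not tell us how many operating points exist or how many survive background loss. We solve this counting problem exactly in random matrix theory, for both symmetry classes, any number of leads, arbitrary lead transparencies and arbitrary uniform loss. The mean number of operating points per mode is always positive. For two ideal leads and lossless walls it is 4/5 with time-reversal symmetry and 80/99 without it. At strong loss $\gamma$ it falls as $\gamma^{-3/2}$ if the leads are ideal. If no lead is ideal it falls exponentially, and breaking time-reversal symmetry doubles the exponent. The same formula gives the distribution of the share of the power that reaches the attenuator.

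---

Coherent perfect absorption (**CPA**) occurs when a scattering matrix has a zero eigenvalue at a real frequency, so that one incident wavefront produces no output [1]. The effect needs no special geometry. It has been observed in a disordered waveguide [2], and Chen, Kottos and Anlage [3] obtained it in microwave networks and a chaotic billiard by scanning the frequency and a single attenuator. Their protocol still worked when a circulator broke time-reversal invariance (**TRI**). This paper turns that demonstration into a quantitative law. We derive the mean number of CPA points that the protocol offers in a chaotic system, resolved by attenuator setting and by power delivered.

Later experiments found that CPA points are abundant and topologically stable in two-parameter scans [4]. They can now be placed at chosen frequencies, with output-to-input ratios down to $10^{-10}$ [5]. Their existence is usually explained by counting parameters: $\det S=0$ imposes two real conditions. That argument gives no success rate, and the minimal number of parameters can be insufficient at high loss [6]. Random matrix theory has supplied the statistics of CPA in the weak-coupling limit [7]. Beyond that limit, the closest work is by Fyodorov, Suwunnarat and Kottos [8], who found the density of complex zeros of $\det S$ at a fixed absorber strength. Correlations of these zeros and the shapes of one-channel reflection dips followed [9, 10]. Ref. [11] is a recent review.

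Three things are missing from these results. First, the density of complex zeros determines only the *net* flow of zeros through the real axis. Zeros cross in both directions as the attenuator is turned, and every crossing is a CPA point. Second, the explicit non-perturbative densities of Ref. [8] assume equivalent leads, and a single lead when TRI holds. Third, the position of a zero does not say whether the power goes to the attenuator or to the walls. We address all three by finding the distribution of the CPA wave itself. To our knowledge, the total number of crossings has not been calculated before outside the weak-coupling limit.

We use the standard circular-ensemble model of a chaotic cavity [12, 13]. A lossless junction joins $K=M+N+1$ single-mode lines. The waves $x$ entering it and $y$ leaving it obey $x=Vy$. The matrix $V$ is drawn from the circular orthogonal ensemble (COE, $\beta=1$) if TRI holds, and from the circular unitary ensemble (CUE, $\beta=2$) if it is broken. The lines are of three kinds.

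- Line $0$ ends in the attenuator: $x_0=ry_0$, with $-1<r<1$. The two signs of $r$ correspond to an open or a short circuit behind it.
- Lines $j=1,\dots,N$ are leads with transparencies $0<T_j\le1$. With $\sigma_j=\sqrt{1-T_j}$, we have $x_j=\sqrt{T_j}\,\mathrm{in}_j+\sigma_jy_j$ and $\mathrm{out}_j=\sqrt{T_j}\,y_j-\sigma_j\,\mathrm{in}_j$. A lead is *ideal* if $T_j=1$.
- The other $M$ lines are internal: $x_j=\rho e^{i\theta}y_j$, with $\rho^2=1-\gamma/M$.

The phase $\theta$ plays the role of frequency, and one period contains $M$ modes. The universal regime is $M\to\infty$. There $\gamma$ is the usual absorption parameter, $2\pi$ times the absorption width divided by the mean mode spacing.

A *CPA point* is a pair $(\theta,r)$ at which a nonzero input gives no output. No output means $x_j=\varphi_j$ and $y_j=\sigma_j\varphi_j$ on the leads, for some $\varphi\in\mathbb C^N$. Normalize $y_0=1$, and let $p$ be the mean of $|y_j|^2$ over the internal lines. The input power is then

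$$
\sum_{j=1}^NT_j|\varphi_j|^2=u,\qquad u=h+\gamma p,\qquad h=1-r^2. \tag{1}
$$

The attenuator takes $h$ and the background takes $\gamma p$. The share delivered to the attenuator is $\Pi=h/u$.

**Results.** Tildes denote the corresponding quantities for the transposed junction $V^T$, so that $\tilde u=h+\gamma\tilde p$. The overlap of the two internal waves is $q$. Define

$$
P=\begin{pmatrix}p&\bar q\\ q&\tilde p\end{pmatrix},\qquad
\Omega=\sum_{j=0}^Nv_jv_j^\dagger,\qquad
v_0=\binom1r,\quad v_j=\binom{\sigma_j\bar\varphi_j}{\tilde\varphi_j},\qquad
\Theta=\operatorname{tr}P^{-1}\Omega .
$$

For $0<\mu<1$, put $m=1-\mu h$, $w_j=1-T_j+\mu T_j$, and

$$
s=\sum_{j=1}^N\frac{T_j^2|\varphi_j|^2}{w_j},\qquad
\tilde s=\sum_{j=1}^N\frac{T_j^2|\tilde\varphi_j|^2}{w_j},\qquad
c=\gamma q-\sum_{j=1}^N\frac{T_j\sigma_j\varphi_j\tilde\varphi_j}{w_j},
$$

$$
\chi=\frac{\mu(1-\mu)(h^2+ms)(h^2+m\tilde s)+|hr+mc|^2}{m},\qquad
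\Lambda(\mu)=e^{-\gamma\mu}\chi\prod_{j=1}^Nw_j. \tag{2}
$$

The two symmetry classes use different integrals of $\Lambda$:

$$
I_1=\int_0^1\mu(1-\mu)\Lambda(\mu)\,d\mu,\qquad
I_2=\int_0^1\!\!\int_0^1(\mu-\mu')^2\Lambda(\mu)\Lambda(\mu')\,d\mu\,d\mu'. \tag{3}
$$

**Counting law.** *Let $\beta\in\{1,2\}$, $N\ge1$, $\gamma\ge0$ and $0<T_j\le1$. As $M\to\infty$, the mean number of CPA points per mode with $r\in[r_1,r_2]\subset(-1,1)$ tends to $\int_{r_1}^{r_2}\nu(r)\,dr$, where*

$$
\boxed{\;\nu(r)=2\pi\int|\operatorname{Re}q|\;W,\qquad
W=C_\beta\,D\,\frac{e^{\beta(\gamma-\Theta)/2}}{(\det P)^{k}}\,I_\beta,\qquad
k=\frac{\beta(N+3)}2+2 .\;} \tag{4}
$$

*The integral runs over $P>0$ and the lead amplitudes, with Lebesgue measure, as follows.*

- *For $\beta=1$, set $\tilde p=p$ and $\tilde\varphi=\varphi$, and integrate over $p,q,\varphi$. Here $C_1=1/(4\pi^{N+2})$ and $D=\delta(\sum T_j|\varphi_j|^2-u)$.*
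- *For $\beta=2$, integrate over $p,\tilde p,q,\varphi,\tilde\varphi$. Here $C_2=1/(2\pi^{2N+2})$ and $D=\delta(\sum T_j|\varphi_j|^2-u)\,\delta(\sum T_j|\tilde\varphi_j|^2-\tilde u)$.*

*To weight each CPA point by a bounded function $f(\Pi)$, insert $f(h/u)$ in the integral.*

The Methods derive an exact version at finite $M$, and Supplementary section 1 takes the limit. Since $\chi>0$, we have $\nu(r)>0$. CPA points therefore occur at a positive mean rate in every range of attenuation, however poor the coupling and however large the background loss.

For ideal leads and $\gamma=0$ the integrals can be done (Supplementary section 2):

$$
\nu(r)=\frac{\beta N}{N+1}(1-r^2)^{\beta N/2-1}\,\big\langle|r+t|\big\rangle, \tag{5}
$$

where $t\in(-1,1)$ has density proportional to $(1-t^2)^{\beta(N+2)/2-1}$. For two leads with TRI this is $\nu(r)=(3+6r^2-r^4)/12$. With $B(x)=\sqrt\pi\,\Gamma(x)/\Gamma(x+\tfrac12)$, the total per mode is

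$$
\nu_\beta^{\rm tot}=\int_{-1}^1\nu(r)\,dr=\frac4{N+2}\,\frac{B\big(\beta(N+1)\big)}{B\big(\beta(N+2)/2\big)}. \tag{6}
$$

| Leads | TRI | Broken TRI |
|---|---|---|
| 1 | $32/(9\pi)$ | $8/7$ |
| 2 | $4/5$ | $80/99$ |
| 3 | $1024/(525\pi)$ | $448/715$ |
| $N\gg1$ | $2\sqrt2/N$ | $2\sqrt2/N$ |

A fixed termination gives one sign of $r$, and hence half of these values.

The absolute value in Eq. (5) separates the count from the net flow. Dropping it gives $-\frac{d}{dr}[h^{\beta N/2}/(N+1)]$. For $\beta=2$, the bracket is the fraction of zeros below the real axis found in Ref. [8] for ideal leads. The net flow accounts for only $2/(N+1)$ crossings per mode. The true number is about 20% larger for two leads, and $\sqrt2$ times larger for many leads.

Equation (6) also quantifies the insensitivity to symmetry seen in Ref. [3]. For every $N$,

$$
0<\ln\frac{\nu_2^{\rm tot}}{\nu_1^{\rm tot}}<\frac{N}{16(N+1)(N+2)}\le\frac1{96}. \tag{7}
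$$

In a lossless cavity with ideal leads, breaking TRI thus raises the count by less than 1.05%.

Strong background loss changes this (Supplementary section 3). For ideal leads and fixed $r$,

$$
\lim_{\gamma\to\infty}\gamma^{3/2}\nu(r)=
\begin{cases}N\sqrt{2/\pi},&\beta=1,\\ N\sqrt\pi/2,&\beta=2.\end{cases} \tag{8}
$$

Extra leads now increase the count. For arbitrary leads, with $T_{\max}=\max_jT_j$,

$$
\lim_{\gamma\to\infty}\frac{\ln\nu(r)}{\gamma}=-\frac\beta2\,\frac{1-T_{\max}}{T_{\max}}. \tag{9}
$$

Only the best lead enters the exponent. If no lead is ideal, breaking TRI makes CPA exponentially rarer. The same exponent appears in the tails of the zero densities of Ref. [8] in the cases treated there, although those densities give no upper bound on the number of crossings.

The counting law also tells us where the power goes. In the network modeled in Ref. [3], about 80% reached the attenuator. For ideal leads and $\gamma\to\infty$, the variable $\gamma\Pi/h$, sampled over CPA points at setting $r$, becomes gamma distributed with shape $1+1/\beta$ and unit scale. In particular,

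$$
\langle\Pi\rangle\simeq\Big(1+\frac1\beta\Big)\frac{1-r^2}{\gamma}, \tag{10}
$$

independently of $N$. In a very lossy enclosure, a typical CPA point mostly heats the walls.

For wireless power transfer one should therefore count only the useful points. Inserting the indicator of $h/u\ge\Pi_0$ in Eq. (4) gives their density for any required efficiency $\Pi_0$. The law also bears on the question of several CPA frequencies at one attenuation, raised in Ref. [3]. A setting chosen in advance almost surely supports no exact CPA. A band of $n$ modes, however, contains on average $n\nu(r)\,\delta r$ CPA points within a small tolerance $\delta r$ of that setting.

In summary, Eq. (4) gives the exact mean density of CPA points, and the distribution of their efficiencies, for arbitrary coupling and loss in both symmetry classes. These are ensemble averages in the universal regime. They do not describe sample-to-sample fluctuations of the count or the short-orbit corrections present in small networks.

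## METHODS

**Reduction to a crossing problem.** Assume $M\ge3$ and $M>\gamma$. Define diagonal matrices $a,b$ by $(a_j,b_j)=(0,1)$ on line $0$, $(\sigma_j,1)$ on the leads, and $(1,\rho e^{i\theta})$ on the internal lines. A wave with no output and $y_0=1$ has the form

$$
y=e_0+a\psi,\qquad x=Fe_0+b\psi,\qquad \psi_0=0 .
$$

The lead components of $\psi$ form $\varphi$. The junction equation reads

$$
Vy-x=Ve_0+J(Fe_0+\psi)=0,\qquad J=Va-b. \tag{11}
$$

We first show that, almost surely, no nonzero wave without output has $y_0=0$ or $x_0=0$ at any $\theta$. In either case $(\theta,x,y)$, taken modulo a complex factor, has $2K-1$ real parameters. The condition $|x|=|y|$ leaves $2K-2$. The equation $Vy=x$ imposes $2K-1$ independent conditions on $V$, so the matrices concerned form a null set.

This count can fail only where $|x_j|=|y_j|$ for all $j$. That case includes the singular points of the constraint, and also the critical values $x\propto\bar y$ of $V\mapsto Vy$ in the COE. It requires $\rho=1$ and an eigenvector of $V$ with $y_0=0$, which again has probability zero.

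Hence $J$ is almost surely invertible for all $\theta$. Equation (11) then defines a smooth nonvanishing function $F(\theta)$, and the CPA points are exactly the solutions of $F(\theta)=r$.

Define $\tilde x,\tilde y,\tilde\psi,\tilde F$ in the same way from $V^T$. The identity $\tilde y^Tx=\tilde x^Ty$ gives $\tilde F=F$. With sums over the internal lines, set

$$
p=\frac1M\sum|\psi_j|^2,\qquad \tilde p=\frac1M\sum|\tilde\psi_j|^2,\qquad q=\frac{e^{i\theta}}M\sum\psi_j\tilde\psi_j .
$$

Differentiate $Vy=x$ and multiply by $\tilde y^T$. The terms containing $\partial_\theta\psi$ cancel, leaving $\partial_\theta F=-iM\rho q$.

Both ensembles are invariant under $V\to UVU$ with $U$ diagonal and unitary. A common phase on the internal lines shifts $\theta$. A phase on line $0$ rotates $F$ and $q$ by the same angle and leaves $p$ unchanged.

For $[r_1,r_2]\subset(0,1)$ we may therefore average the number of crossings over rotations of this segment. The average is $(2\pi)^{-1}$ times the total variation of $\arg F$ while $r_1\le|F|\le r_2$. The mean count is thus given by a formula of Rice type [14]:

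$$
M\rho\,\big\langle|\operatorname{Re}(q/F)|\,\mathbf 1_{r_1\le|F|\le r_2}\big\rangle
=2\pi M\rho\int_{r_1}^{r_2}\big\langle\delta^2(F-r)\,|\operatorname{Re}q|\big\rangle\,dr. \tag{12}
$$

Negative $r$ follows by rotation. The argument also allows the rotation-invariant weight $f(\Pi)$. From now on $|F|<1$ and $h=1-|F|^2$, and $F$ replaces $r$ in $v_0$ and in Eq. (2).

**Distribution of the CPA wave.** We fix the wave and average the Jacobian, following the eigenvector approach to non-Hermitian matrices [15]. Put

$$
Y=[\,y,\ \bar{\tilde x}\,],\qquad X=[\,x,\ \bar{\tilde y}\,].
$$

The two junction equations say that $VY=X$. Their Gram matrix is

$$
G=Y^\dagger Y=X^\dagger X=M\,RPR+\Omega,\qquad R=\operatorname{diag}(1,\rho). \tag{13}
$$

It is invertible, since proportional columns in $Y$ and $X$ would force $|F|=1$.

The uniform distribution on a sphere of radius $\ell$ in $\mathbb C^n$ has density $\Gamma(n)\pi^{-n}\ell^{2-2n}\delta(|x|^2-\ell^2)$. For the COE and unit $y$, the component $y^TVy$ is distributed as $V_{00}$, with density $\frac{K-1}{2\pi}(1-|V_{00}|^2)^{(K-3)/2}$ [16]. The remaining components of $Vy$ are uniform on a sphere. For general $y$, the density of $Vy$ at $x$ is therefore

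$$
f_1=\frac{\Gamma(K)}{2\pi^K}\,\frac{\delta(|x|^2-|y|^2)}{(\det G)^{(K-1)/2}} .
$$

For the CUE, $Vy$ is uniform on a sphere. Given $Vy=x$, one component of $V^T\tilde y$ is fixed and the others are uniform on a sphere. The joint density at $(x,\tilde x)$ is

$$
f_2=\frac{\Gamma(K)\Gamma(K-1)}{\pi^{2K-1}}\,
\frac{\delta(|x|^2-|y|^2)\,\delta(|\tilde x|^2-|\tilde y|^2)\,\delta^2(\tilde y^Tx-\tilde x^Ty)}{(\det G)^{K-2}} .
$$

The norm constraints are the factor $D$ of Eq. (4). The last delta function is $\delta^2(F-\tilde F)$ and removes $\tilde F$.

Equation (11) is affine in $(F,\psi)$, with real Jacobian $|\det J|^2$. The transposed equation has the same Jacobian, and for $\beta=1$ it is the same equation. The density of the solution is consequently

$$
f_\beta\;\big\langle|\det J|^{2\beta}\ \big|\ VY=X\big\rangle. \tag{14}
$$

**Average of the determinant.** Let $\perp$ denote an orthonormal basis of the orthogonal complement, with $X_\perp=\bar Y_\perp$ for $\beta=1$. By invariance, the conditional law of $V'=X_\perp^\dagger VY_\perp$ is the COE or CUE of size $n=K-2$.

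Set $\varepsilon=a^\dagger a-b^\dagger b$. Power conservation reads $\psi^\dagger\varepsilon\psi=\tilde\psi^\dagger\varepsilon\tilde\psi=-h$. We have $X^\dagger J=Z^\dagger$, where

$$
Z=a^\dagger Y-b^\dagger X=[\,\varepsilon\psi-Fe_0,\ -e_0\,]
$$

has rank two. In bases adapted to $X$ and $Z$, the matrix $J$ is block triangular. Hence

$$
|\det J|^2=\frac{\det Z^\dagger Z}{\det G}\,|\det(V'\mathcal A-\mathcal B)|^2,\qquad
\mathcal A=Y_\perp^\dagger aZ_\perp,\quad \mathcal B=X_\perp^\dagger bZ_\perp. \tag{15}
$$

Write $d(\mu)=\det[\mu\mathcal B^\dagger\mathcal B+(1-\mu)\mathcal A^\dagger\mathcal A]$. For the CUE, the formula of Fyodorov and Khoruzhenko [17], with their variable $t=(1-\mu)/\mu$, states

$$
\big\langle|\det(V'\mathcal A-\mathcal B)|^4\big\rangle=\frac{(n+1)(n+2)^2(n+3)}2\int_0^1\!\!\int_0^1(\mu-\mu')^2d(\mu)\,d(\mu')\,d\mu\,d\mu'. \tag{16}
$$

For the COE we need

$$
\big\langle|\det(V'\mathcal A-\mathcal B)|^2\big\rangle=(n+2)(n+3)\int_0^1\mu(1-\mu)\,d(\mu)\,d\mu. \tag{17}
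$$

To prove Eq. (17), let $\Sigma$ be the $2\times2$ exchange matrix, so that $X=\bar Y\Sigma$. Put $\eta=Y^\dagger aZ_\perp=X^\dagger bZ_\perp$. Then

$$
\mathcal B^T\mathcal A=Z_\perp^TabZ_\perp-\eta^T\Sigma G^{-1}\eta ,
$$

which is symmetric because $G_{11}=G_{22}$. By continuity we may take $\mathcal B$ invertible. Then $\mathcal A\mathcal B^{-1}$ is symmetric, and Takagi factorization together with COE invariance lets us take it diagonal.

Now expand the determinant in principal minors of $V'$. Distinct minors are uncorrelated by phase invariance. The sum of those of order $i$ has mean square $1+i(n-i)/(n+1)$ [18]. Each one therefore has mean square

$$
\frac{(i+1)!\,(n+1-i)!}{(n+1)!}=(n+2)(n+3)\int_0^1\mu^{n+1-i}(1-\mu)^{i+1}d\mu .
$$

Summing over minors proves Eq. (17).

It remains to evaluate $d(\mu)$. Let $w=\mu b^\dagger b+(1-\mu)a^\dagger a$, whose lead entries are the $w_j$ above, and let $L=[\,w\psi,\ \overline{ab\tilde\psi}\,]$. The columns of $L-a^\dagger Y$ lie in the range of $Z$, so

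$$
d(\mu)=\det Z_\perp^\dagger(w-LG^{-1}L^\dagger)Z_\perp .
$$

Consider the block matrix with rows $(w,Z,L)$, $(Z^\dagger,0,0)$ and $(L^\dagger,0,G)$. Computing its determinant by eliminating either $G$ or $w$ first gives

$$
\det G\,\det(Z^\dagger Z)\,d(\mu)=\det w\;\det\!\big([Z,L]^\dagger w^{-1}[Z,L]-0\oplus G\big).
$$

A transformation of determinant one replaces $Z$ by $[e_0,\varepsilon\psi]$. The column $e_0$ then decouples and cancels the factor $w_0$. For the other entries we use power conservation and the identities

$$
|a_j|^2=w_j+\mu\varepsilon_j,\qquad |b_j|^2=w_j-(1-\mu)\varepsilon_j .
$$

The remaining $3\times3$ matrix is

$$
\begin{pmatrix}s&-h&\bar c\\-h&-m&-\bar F\\ c&-F&-m'\end{pmatrix},\qquad
m'=1-(1-\mu)h+\mu(1-\mu)\tilde s .
$$

Here $s=\sum\varepsilon_j^2|\psi_j|^2/w_j$, likewise $\tilde s$, and $c=\sum\varepsilon_ja_jb_j\psi_j\tilde\psi_j/w_j$, with sums over all $j\ne0$. Since $mm'-|F|^2=\mu(1-\mu)(h^2+m\tilde s)$, the determinant is

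$$
\mu(1-\mu)\big[h^2(s+\tilde s)+ms\tilde s\big]+h^2(1-h+\mu h)+2h\operatorname{Re}(\bar Fc)+m|c|^2. \tag{18}
$$

This is the expanded form of $\chi$ in Eq. (2). We conclude that

$$
\frac{\det Z^\dagger Z}{\det G}\,d(\mu)=\frac{\Lambda_M(\mu)}{(\det G)^2},\qquad
\Lambda_M=\Big(1-\frac{\gamma\mu}M\Big)^M\chi\prod_{j=1}^Nw_j. \tag{19}
$$

Compared with the definitions preceding Eq. (2), $s$ now has the extra term $\gamma^2p/(M-\gamma\mu)$, and similarly $\tilde s$. In $c$, the term $\gamma q$ becomes $\gamma\rho q/(1-\gamma\mu/M)$.

**Exact formula at finite size.** The internal amplitudes enter only through $P$. Put $l=\beta(M-1)/2-1$. The real and complex Wishart changes of variables turn their volume elements into

$$
\frac{\pi^{M-1}M^M}{2\Gamma(M-1)}(\det P)^l\,dp\,d^2q\quad(\beta=1),\qquad
\frac{\pi^{2M-1}M^{2M}}{\Gamma(M)\Gamma(M-1)}(\det P)^l\,dp\,d\tilde p\,d^2q\quad(\beta=2).
$$

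Combining these with Eqs. (13)–(19), the joint density of $F$, $P$ and the lead amplitudes is

$$
W_M=\kappa_M\,C_\beta\,D\,\frac{(\det P)^l}{\det(RPR+\Omega/M)^{l+k}}\;I_\beta[\Lambda_M], \tag{20}
$$

$$
\kappa_M=\frac{\Gamma(K+2)}{\Gamma(M-1)M^{N+4}}\quad(\beta=1),\qquad
\kappa_M=\frac{\Gamma(K+2)\Gamma(K+1)}{\Gamma(M)\Gamma(M-1)M^{2N+6}}\quad(\beta=2).
$$

By Eq. (12), the exact density of CPA points per mode is $2\pi\rho\int|\operatorname{Re}q|\,W_M$, evaluated at $F=r$.

## Data Availability

All results are analytical. No experimental or numerical data were generated.

## SUPPLEMENTARY INFORMATION

**Supplementary section 1 – The limit of many modes**

As $M\to\infty$, we have $\kappa_M\to1$, $\Lambda_M\to\Lambda$ and $\rho^{-2(l+k)}\to e^{\beta\gamma/2}$. The coefficient of $D$ in Eq. (20) therefore converges pointwise to that in Eq. (4). We now construct an integrable bound. Take $r$ in a closed subinterval of $(-1,1)$, and $M\ge2\gamma$ large enough that $\rho\ge|r|$. Constants $C$ do not depend on $M$ or $\gamma$.

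Let $w_*$ be the smallest of the lead weights $w_j$. Then $\mu\le w_*\le1$ and $\sigma_j^2\le w_j$. Equation (1) and the Cauchy–Schwarz inequality give $s\le2u/w_*$, $\tilde s\le2\tilde u/w_*$ and $|c|^2\le9u\tilde u/w_*$. By Eq. (18),

$$
\chi\le Cu\tilde u/w_*,\qquad I_\beta\le C(u\tilde u)^\beta. \tag{S1}
$$

The integral of $D$ over the leads is a constant times $(u\tilde u)^{\beta(N-1)/2}$.

Next put $z=|q|/\sqrt{p\tilde p}$ and $\Theta_M=\operatorname{tr}(RPR)^{-1}\Omega$. Expanding each term $v_j^\dagger(RPR)^{-1}v_j$ gives

$$
(1-z^2)\,\Theta_M\ge E^2:=\sum_{j=0}^N\Big(\frac{|v_{j,1}|}{\sqrt p}-\frac{|v_{j,2}|}{\rho\sqrt{\tilde p}}\Big)^2 .
$$

Let $\sigma_*=\max\sigma_j<1$. The lead terms and the triangle inequality give $\sqrt{\tilde u/\tilde p}\le\sigma_*\sqrt{u/p}+E$. The term $j=0$ gives $p^{-1/2}\le\tilde p^{-1/2}+E$. Since $u/p=\gamma+h/p$, this implies $\sqrt{u/p}\le\sqrt{\tilde u/\tilde p}+E$. Both square roots are therefore at most $2E/(1-\sigma_*)$, and

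$$
\Theta_M\ge\Theta_*:=\frac{(1-\sigma_*)^2}{4}\,\frac{\max(u/p,\ \tilde u/\tilde p)}{1-z^2}. \tag{S2}
$$

The same bound holds for $\Theta$. It follows that $1/p$ and $1/\tilde p$ are at most $C\Theta_*$, and that

$$
u\tilde u\le Cp\tilde p\,(1-z^2)^2\Theta_*^2,\qquad (1-z^2)^{-1}\le C\Theta_*\sqrt{p\tilde p}.
$$

The algebraic factors in the count thus satisfy

$$
\frac{|q|\,(u\tilde u)^{\beta(N+1)/2}}{(\det P)^k}\le C\,(p\tilde p)^{-\beta-3/4}(1-z^2)^{-1/2}\,\Theta_*^{\beta(N+1)+3/2}. \tag{S3}
$$

For $M\ge M_0$, the remaining factor obeys

$$
\det\big(1+(RPR)^{-1}\Omega/M\big)^{-l-k}\le(1+\Theta_*/M_0)^{-\beta M_0/2}.
$$

After angular integration, $d^2q=\pi p\tilde p\,d(z^2)$, and the integral over $z$ converges. At large intensity the bound decays as $p^{-3/2}$ for $\beta=1$ and as $(p\tilde p)^{-7/4}$ for $\beta=2$. At small intensity it is integrable once $M_0$ is large enough. Dominated convergence proves Eq. (4), including its weighted form.

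**Supplementary section 2 – Ideal leads without background loss**

For $T_j=1$ and $\gamma=0$ we have $\Omega=\begin{pmatrix}1&r\\r&1\end{pmatrix}$ and $\chi=h^2/\mu$. The lead integral is $[\pi^Nh^{N-1}/\Gamma(N)]^\beta$, and

$$
I_1=\frac{h^2}{(N+1)(N+2)},\qquad I_2=\frac{2h^4}{N(N+1)^2(N+2)} .
$$

Rotate to the basis in which $\Omega=\operatorname{diag}(1+r,1-r)$. The diagonal entries of $P$ become $(p+\tilde p)/2\pm\operatorname{Re}q$. For $\beta=1$ the basis phases can be chosen to make $P$ real.

Now substitute $P=\Omega^{1/2}H^{-1}\Omega^{1/2}$. Inversion has Jacobian $(\det H)^{-\beta-2}$, so $H$ has the Wishart weight $(\det H)^{\beta(N+1)/2}e^{-\beta\operatorname{tr}H/2}$. This agrees with the known law of the time-delay matrix [19]. The $P$ integral equals $2\pi\Gamma(N+3)h^{-(N+4)/2}$ for $\beta=1$ and $\pi\Gamma(N+2)\Gamma(N+3)h^{-N-3}$ for $\beta=2$. In both cases,

$$
\int W=\frac{\beta N}{2\pi}h^{\beta N/2-1},\qquad
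\operatorname{Re}q=\frac{(1+r)H_{22}-(1-r)H_{11}}{2\det H}. \tag{S4}
$$

Write $H_{12}=\omega\sqrt{H_{11}H_{22}}$ and $\alpha=\beta(N+2)/2$. The variables $H_{11}$, $H_{22}$ and $\omega$ are independent. The first two are gamma distributed with shape $\alpha+1$ and rate $\beta/2$. The variable $|\omega|^2$ is beta distributed with parameters $\beta/2$ and $\beta(N+1)/2+1$, so

$$
\big\langle(1-|\omega|^2)^{-1}\big\rangle=\frac{N+2}{N+1}.
$$

The factor $1/(H_{11}H_{22})$ in $\operatorname{Re}q$ contributes $(N+2)^{-2}$ and lowers both shapes to $\alpha$. Under the new law, $H_{11}+H_{22}$ has mean $2(N+2)$. It is independent of $t=(H_{22}-H_{11})/(H_{22}+H_{11})$, which has density $g(t)=(1-t^2)^{\alpha-1}/B(\alpha)$. Therefore $\langle|\operatorname{Re}q|\rangle=\langle|r+t|\rangle/(N+1)$. Together with Eq. (S4), this proves Eq. (5).

To integrate over $r$, split $|r+t|=r\operatorname{sgn}(r+t)+t\operatorname{sgn}(r+t)$ and use

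$$
\partial_r\langle\operatorname{sgn}(r+t)\rangle=2g(r),\qquad
\langle t\operatorname{sgn}(r+t)\rangle=\frac{h^\alpha}{\alpha B(\alpha)} .
$$

Integrating the first term by parts gives

$$
(N+1)\,\nu_\beta^{\rm tot}=\Big(2+\frac{\beta N}\alpha\Big)\frac{B(\alpha+\beta N/2)}{B(\alpha)},
$$

which is Eq. (6).

Finally, the integral representation of the digamma function gives

$$
\ln B(x)=\tfrac12\ln\frac\pi x+\int_0^\infty e^{-x\tau}\,\frac{\tanh(\tau/4)}{2\tau}\,d\tau .
$$

Hence

$$
\ln\frac{\nu_2^{\rm tot}}{\nu_1^{\rm tot}}=\int_0^\infty\big(e^{-(N+2)\tau/2}-e^{-(N+1)\tau}\big)\frac{\tanh(\tau/4)-\tanh(\tau/8)}{2\tau}\,d\tau .
$$

The last fraction lies strictly between $0$ and $1/16$, which proves Eq. (7).

**Supplementary section 3 – Strong background loss**

For ideal leads we have $s=u/\mu$, $\tilde s=\tilde u/\mu$ and $c=\gamma q$. The lead integral is $[\pi^N/\Gamma(N)]^\beta(u\tilde u)^{\beta(N-1)/2}$, and

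$$
\Theta-\gamma=\frac{p+\tilde p-2r\operatorname{Re}q+\gamma|q|^2}{\det P}\ \ge\ (1-|r|)\Big(\frac1p+\frac1{\tilde p}\Big)+\frac{\gamma z^2}{1-z^2}.
$$

Substitute $q=\xi/\sqrt\gamma$ and $\mu=\lambda/\gamma$. Then $\mu\chi/(u\tilde u)\to1$, so

$$
I_1\simeq N!\,u\tilde u\,\gamma^{-N-1},\qquad I_2\simeq2N\,\Gamma(N)^2(u\tilde u)^2\gamma^{-2N-2}.
$$

To justify the limit for $\gamma\ge1$, use Eq. (S1) and let half of the exponential in $z$ absorb $(1-z^2)^{-k}$. The integrand of $\gamma^{3/2}\nu$ is then bounded by the integrable function

$$
C|\xi|\,\frac{[(1+p)(1+\tilde p)]^{\beta(N+1)/2}}{(p\tilde p)^k}
\exp\Big[-\frac{\beta(1-|r|)}2\Big(\frac1p+\frac1{\tilde p}\Big)-\frac{\beta|\xi|^2}{4p\tilde p}\Big].
$$

Taking the limit and doing the Gaussian integral over $\xi$ gives

$$
\gamma^{3/2}\nu(r)\to
\begin{cases}
N\sqrt{2/\pi}\displaystyle\int_0^\infty p^{-3}e^{-1/p}\,dp,&\beta=1,\\[3mm]
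\dfrac{2N}{\sqrt\pi}\displaystyle\int_0^\infty\!\!\int_0^\infty(p\tilde p)^{-5/2}e^{-1/p-1/\tilde p}\,dp\,d\tilde p,&\beta=2 .
\end{cases}
$$

This proves Eq. (8). Since $\gamma\Pi/h\to1/p$, the same integrands give the stated gamma distributions. The bound $\gamma\Pi/h\le1/p$ justifies convergence of the mean, which is Eq. (10).

For general leads, write $T=T_{\max}$. The inequality $v_j^\dagger P^{-1}v_j\ge|v_{j,2}|^2/\tilde p$ and Eq. (1) give $\Theta\ge\gamma/T$. For any $0<\delta<1$ we thus have $\Theta\ge(1-\delta)\gamma/T+\delta\Theta_*$. Equation (S3) then yields

$$
\nu(r)\le C_\delta\exp\Big[\frac{\beta\gamma}2\Big(1-\frac{1-\delta}T\Big)\Big].
$$

For the lower bound, label the leads so that $T_1=T$. Restrict the nonnegative integrand of Eq. (4) to a neighborhood of size $\delta$ of

$$
p=\tilde p=1,\qquad q=\sigma_1,\qquad \varphi/\sqrt\gamma=\tilde\varphi/\sqrt\gamma=(T^{-1/2},0,\dots,0).
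$$

There $\Theta\le\gamma/T+O(\delta\gamma)+O(1)$. The integral of $|\operatorname{Re}q|\,D$ over this region stays bounded below as $\gamma\to\infty$. Equation (2) gives $\Lambda\ge h^4\mu^{N+1}(1-\mu)e^{-\gamma\mu}$, so $I_\beta$ is bounded below by a power of $1/\gamma$. Letting $\gamma\to\infty$ and then $\delta\to0$ in both bounds proves Eq. (9).

**Supplementary section 4 – Checks against known distributions**

These checks are not needed for the derivation.

For ideal leads and $\gamma=0$, $F$ is the conjugate of a diagonal element of an $(N+1)$-channel circular-ensemble matrix. The density $\int W$ in Eq. (S4) is the known density of that element [16], including its normalization.

For a non-ideal lead, take $N=\beta=1$ and $\gamma=0$. Write $\varphi^2=(h/T)e^{i\vartheta}$ and $Q=|1-\sigma\bar Fe^{i\vartheta}|^2$. Then $w_1\chi=h^2Q$ and $\det\Omega=hQ/T$, so

$$
\int W=\frac1{2\pi\sqrt h}\int_0^{2\pi}\frac{d\vartheta}{2\pi}\Big(\frac TQ\Big)^{3/2}.
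$$

This is the distribution given by the Poisson kernel for a cavity with one ideal and one non-ideal channel [20].
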